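\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\wvol}{\widetilde{\mathrm{Vol}}}
\newcommand{\Bc}{\mathrm{Bc}}
\newcommand{\wBc}{\widetilde{\Bc}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Span}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Quantized barycenters of lattice polytopes\\ via a difference equation for cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

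\begin{document}
\maketitle

\begin{abstract}
Jin and Rubinstein showed that the $k$-th quantized barycenter of a lattice polytope is a rational function of $k$, and computed the first two terms of its expansion. This article proves their theorem from first principles, assuming no Ehrhart theory. The key is that the indicator function of a cone, completed by a signed copy of the opposite open cone, is annihilated by the product of the difference operators along the generators. A short induction on dimension gives this, without triangulations, generating functions or Euler characteristics. The same identity yields the refinements of the theorem for Delzant and for reflexive polytopes, with no toric geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The combinatorial question}

Let $M=\ZZ^n$, and let $P\subset\RR^n$ be an $n$-dimensional convex polytope whose vertex set $\Ver P$ lies in $M$. For an integer $k\ge0$ put
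$$
E_P(k):=\#(kP\cap M),\qquad S_P(k):=\sum_{u\in kP\cap M}u,
$$
and define $E_{P^\circ}$ and $S_{P^\circ}$ in the same way for the interior $P^\circ$. The {\it quantized barycenters}
$$
\Bc_k(P):=\frac{S_P(k)}{kE_P(k)},\qquad k\in\NN=\{1,2,\ldots\},
$$
tend to the center of mass $\Bc(P)$. Jin--Rubinstein \cite{JR} proved that they have a complete expansion in powers of $1/k$, identified the coefficient of $1/k$, and deduced the asymptotics of the stability thresholds $\delta_k$ of toric varieties. Their proof is a reduction to several theorems of Ehrhart theory, where most of the work is done. This suggests the following.

\begin{problem}\label{prob}
Can the expansion of $\Bc_k(P)$ be proved directly, at about the cost of that reduction alone?
\end{problem}

The answer is yes. The idea is to treat positive and negative $k$ together from the start. A single function on $\RR^n\times\RR$ records $kP$ at height $k\ge0$ and, with a sign, $-kP^\circ$ at height $-k<0$. It satisfies a difference equation at {\it every} point. Polynomiality, the value at $k=0$ and reciprocity are then one statement rather than three.

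\subsection{Relation to Ehrhart theory and earlier proofs}

Two routes to the expansion are known. In \cite[\S3]{JR} each coordinate of $S_P$ is expressed through the lattice points of an $(n+1)$-dimensional rooftop polytope. One quotes Ehrhart's theorem, including the constant and subleading coefficients, and computes the volume and boundary measure of the rooftop. The other route \cite[Remark 3.2]{JR} quotes polynomiality and reciprocity for weighted lattice sums, for which see \cite[Proposition 4.1]{BV}, \cite{LS} and \cite{BJS}.

The quoted theorems are usually proved by triangulating, summing a generating function over the fundamental parallelepiped of each simplicial cone, and correcting for overlaps. The shortest version known to me is that of Beck--Sottile \cite{BS}, where a small generic shift removes the overlaps. One must then still pass from an identity of rational functions to the polynomials and their weighted analogues. Beck--Develin \cite{BD} use contour integrals instead. Sam \cite{Sam} and Sam--Woods \cite{SW} use finite differences on simplices or pyramids, which are reassembled by inclusion--exclusion.

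Here Lemma \ref{cone} replaces all of this. Its content is classical: for rational cones it amounts to Stanley's reciprocity theorem \cite{St} with denominators cleared. The resulting recursion for $k\ge0$ goes back to Lawrence; see Jochemko \cite[\S2]{Jo}. The proof of the lemma begins with the familiar decomposition of a cone from one generator, and ends with the shift of \cite{BS}. What I have not seen elsewhere is the step in between, identity \eqref{step}: one difference turns the two-sided function of a cone into the two-sided functions of its facets. The induction therefore closes at once, and it never involves the lattice.

The remaining ideas are borrowed, although proved here in full. Reading the subleading coefficient from reciprocity is standard \cite[Chapter 5]{BR}, \cite[Proposition 2.3]{BJS}. The short arguments for Theorem \ref{main}(iii),(iv) are those of \cite{JR}. Section \ref{sec:delzant} obtains Brion's formula \cite{Br} from the recursion as in \cite[\S4]{Jo}, and passes in the usual way to the Pukhlikov--Khovanskii formula \cite{PK}. The symmetry in Section \ref{sec:reflexive} is the one behind Hibi's theorem \cite{Hi}, and is also used in \cite{BJS,JR}.

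\section{Results}

The three theorems below are due to Jin--Rubinstein. The first is the main one, and the other two refine it for special polytopes.

\subsection{General lattice polytopes}

\begin{definition}
On each facet of $P$, scale Lebesgue measure so that a fundamental cell of the lattice in the hyperplane of that facet has mass one. The resulting measure on $\partial P$ is denoted by $\wvol$, and its center of mass by $\wBc(\partial P)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{JR}}]\label{main}
Let $P\subset\RR^n$ be an $n$-dimensional lattice polytope.
\begin{enumerate}[\rm(i)]
\item Each coordinate $\Bc_{k,i}(P)$ is a ratio of polynomials in $k$ of degree at most $n$. There is an expansion $\Bc_k(P)=\sum_{j\ge0}a_j(P)k^{-j}$, convergent for large $k$.
\item Its first coefficients are
$$
a_0(P)=\Bc(P),\qquad a_1(P)=\frac{\wvol(\partial P)}{2\Vol(P)}\big(\wBc(\partial P)-\Bc(P)\big).
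$$
\item If $\Bc_k(P)$ is the same for $n+1$ values of $k$, then $\Bc_k(P)=\Bc(P)$ for all $k\in\NN$, and $a_j(P)=0$ for all $j\ge1$.
\item Let $c\in M$ satisfy $P+c\subset\RR_+^n$, and let $P(c;i):=\{(u,h):u\in P+c,\ 0\le h\le u_i\}$. Then
$$
\Bc_{k,i}(P)=\frac{E_{P(c;i)}(k)-E_P(k)}{kE_P(k)}-c_i=\frac{E_{P(c;i)}(k)-(kc_i+1)E_P(k)}{kE_P(k)}.
$$
\end{enumerate}
\end{theorem}

In \cite{JR} the product $(kc_i+1)E_P(k)$ is written $E_{P\times[0,c_i]}(k)$. The two agree when $c_i\ge0$, and the product is the correct reading when $c_i<0$.

\subsection{Delzant lattice polytopes}\label{sub:delzant}

Let $N$ be the lattice dual to $M$, and let $v_1,\ldots,v_d\in N$ be the primitive inward facet normals of $P$. Then $P=P_b$ for some $b\in\ZZ^d$, where
$$
P_\beta:=\{u:\langle u,v_i\rangle\ge-\beta_i,\ i=1,\ldots,d\}.
$$
Suppose $P$ is {\it Delzant}: the normals of the facets through each vertex form a basis of $N$. The $\beta$ for which $P_\beta$ has the same normal fan as $P$ form an open convex cone $A\subset\RR^d$. Fix $v\in N$ and consider the rooftops
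$$
R_{\beta,q}:=\{(u,h):u\in P_\beta,\ 0\le h\le\langle u,v\rangle+q\},
$$
where $(\beta,q)$ ranges over the open convex cone on which $\beta\in A$ and $\langle\cdot,v\rangle+q>0$ on $P_\beta$.

Each of these two families has a fixed normal fan, so it is Minkowski additive in its parameters. Hence there are unique {\it virtual polytopes} (formal Minkowski differences) $P_i$ and $R_i$ such that, for integral parameters,
$$
P_\beta=\sum_{i=1}^d\beta_iP_i,\qquad R_{\beta,q}=qR_0+\sum_{i=1}^d\beta_iR_i.
$$
Put $R:=\sum_{i=1}^db_iR_i$. In \cite{JR} the objects $P_i$, $R_i$ ($1\le i\le d$) and $R$ are called $P_{D_i}$, $P_{\mathcal D_i}$ and $P'_v$. Mixed volumes $V$, and with them $\Vol$, extend multilinearly to virtual polytopes. An integer following an argument of $V$ gives its multiplicity. Finally, set
$$
\Td(x):=\frac{x}{1-e^{-x}}=\sum_{j\ge0}\frac{B_j}{j!}x^j,
$$
and for $\ell\in\ZZ_{\ge0}^d$ write $|\ell|=\sum\ell_i$, $\ell!=\prod\ell_i!$ and $B_\ell=\prod B_{\ell_i}$.

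\begin{theorem}[{\cite[Theorem 2.8]{JR}}]\label{delzant}
If $P$ is Delzant, then
$$
\langle\Bc_k(P),v\rangle=\frac{\sum_{j=0}^n\gamma_{j+1}k^j}{\sum_{j=0}^n\alpha_jk^j},
$$
where
\begin{align*}
\alpha_j&=\sum_{|\ell|=n-j}\frac{n!\,B_\ell}{j!\,\ell!}\,V(P,j;P_1,\ell_1;\ldots;P_d,\ell_d),\\
\gamma_j&=\sum_{|\ell|=n+1-j}\frac{(n+1)!\,B_\ell}{j!\,\ell!}\,V(R,j;R_1,\ell_1;\ldots;R_d,\ell_d).
\end{align*}
Consequently, with coefficients of negative index read as zero,
$$
\langle a_j(P),v\rangle=\sum_{r=0}^j\frac{(-1)^r}{\alpha_n^{r+1}}
\sum_{\substack{j_0+\cdots+j_r=j\\ j_0\ge0,\ j_1,\ldots,j_r\ge1}}
\gamma_{n+1-j_0}\,\alpha_{n-j_1}\cdots\alpha_{n-j_r}.
$$
\end{theorem}

The special cases listed in \cite{JR} result from inserting $B_0=1$, $B_1=\frac12$, $B_2=\frac16$.

\subsection{Reflexive polytopes}

A lattice polytope, Delzant or not, is {\it reflexive} if $b_1=\cdots=b_d=1$.

\begin{theorem}[{\cite[Theorem 2.11]{JR}}]\label{reflexive}
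If $P$ is reflexive, then $\Bc_k(P)=\big(1+\frac1{2k}\big)\Bc(P)+O(k^{-2})$. If also $n=2$, then
$$
\Bc_k(P)=\frac{(k+1)(2k+1)\wvol(\partial P)}{4+2k(k+1)\wvol(\partial P)}\,\Bc(P).
$$
\end{theorem}

The expansions of $\delta_k$ in \cite{JR} come from inserting these theorems into the formula $\delta_k^{-1}=\max_i(\langle\Bc_k(P),v_i\rangle+b_i)$ of Liu's appendix to that article. That formula is neither used nor reproved here.

\subsection{Organization}

Section \ref{sec:main} is the whole proof of Theorem \ref{main}, and answers Problem \ref{prob}. It relies only on the description of a polyhedral cone by its facets and on the convergence of Riemann sums. Sections \ref{sec:delzant} and \ref{sec:reflexive}, which are independent of each other, prove Theorems \ref{delzant} and \ref{reflexive}. Section \ref{sec:examples} has two examples.

\section{Expansion of quantized barycenters of lattice polytopes}\label{sec:main}

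Let $K$ be an $m$-dimensional polyhedral cone containing no line, with relative interior $K^\circ$. Define a function on $\Span K$ by
$$
\chi_K:=1_K-(-1)^m\,1_{-K^\circ}.
$$
For a vector $w$ let $\Delta_wg(x):=g(x)-g(x-w)$. These operators commute.

\begin{lemma}\label{cone}
If $K$ is generated by a finite set $W$ of nonzero vectors, then $\big(\prod_{w\in W}\Delta_w\big)\chi_K=0$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$ then $K=K^\circ=\{0\}$ and $\chi_K=0$. Let $m\ge1$. For each facet $F$ let $\lambda_F\ge0$ be the corresponding linear inequality of $K$.

Fix $w\in W$. The sums below run over the facets with $w\notin F$, that is, with $\lambda_F(w)>0$. There is at least one, since $K$ contains no line. For each of them write
$$
x=y_F+t_Fw,\qquad t_F=\lambda_F(x)/\lambda_F(w),\quad y_F\in\Span F.
$$
If $x\in K$, then every $t_F\ge0$, and $y_F\in F$ exactly when $t_F$ is the smallest of these numbers. Ties occur only on a null set. Conversely, $y_F\in F$ and $t_F\ge0$ imply $x\in K$. Applying this to $x$ and to $-x$, we get for almost every $x$
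$$
1_K(x)=\sum_F1_F(y_F)\,1_{[0,\infty)}(t_F),\qquad
1_{-K^\circ}(x)=\sum_F1_{-F^\circ}(y_F)\,1_{(-\infty,0)}(t_F).
$$
Subtracting $w$ from $x$ fixes $y_F$ and lowers $t_F$ by one. So $\Delta_w$ turns $1_{[0,\infty)}(t_F)$ into $1_{[0,1)}(t_F)$, and $1_{(-\infty,0)}(t_F)$ into $-1_{[0,1)}(t_F)$. As $\dim F=m-1$, this gives
\begin{equation}\label{step}
\Delta_w\chi_K(x)=\sum_F\chi_F(y_F)\,1_{[0,1)}(t_F)\qquad\text{for almost every }x.
\end{equation}
The facet $F$ is generated by $W\cap F\subset W\setminus\{w\}$. The differences along these vectors act on $y_F$ only, and by induction their product kills the term indexed by $F$. Thus $\psi:=\big(\prod_{w\in W}\Delta_w\big)\chi_K$ vanishes almost everywhere.

Finally, the value $\chi_K(x)$ depends only on the set of all facets $F$ with $\lambda_F(x)<0$. That set is unchanged when a sufficiently small $\varepsilon\in K^\circ$ is added to $x$. Since $\psi$ is a finite combination of translates of $\chi_K$, for each $x$ we have $\psi(x)=\psi(x+\varepsilon)$ for a nonempty open set of $\varepsilon$. Hence $\psi(x)=0$.
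\end{proof}

\begin{proposition}\label{poly}
There are polynomials $E$ and $S$, with values in $\RR$ and $\RR^n$, such that
\begin{align*}
E(k)&=E_P(k),&S(k)&=S_P(k)&&(k\ge0),\\
E(-k)&=(-1)^nE_{P^\circ}(k),&S(-k)&=(-1)^{n+1}S_{P^\circ}(k)&&(k\ge1).
\end{align*}
\end{proposition}

\begin{proof}
For $g:M\times\ZZ\to\RR$ with finite support at each height, put $E_g(k):=\sum_ug(u,k)$ and $S_g(k):=\sum_ug(u,k)u$. If $w=(p,1)$ with $p\in M$, then
\begin{align*}
E_g(k)-E_g(k-1)&=E_{\Delta_wg}(k),\\
S_g(k)-S_g(k-1)&=S_{\Delta_wg}(k)+E_g(k-1)\,p.
\end{align*}
A function on $\ZZ$ whose first difference is a polynomial is itself a polynomial. So if both sums are polynomials for $\Delta_wg$, then both are polynomials for $g$.

Let $K\subset\RR^{n+1}$ be generated by the vectors $(p,1)$, $p\in\Ver P$. By Lemma \ref{cone}, finitely many such differences take $\chi_K$ to zero. Hence $E:=E_{\chi_K}$ and $S:=S_{\chi_K}$ are polynomials on all of $\ZZ$. They have the stated values, because $\chi_K(\cdot,k)=1_{kP}$ for $k\ge0$ and $\chi_K(\cdot,-k)=(-1)^n1_{-kP^\circ}$ for $k\ge1$.
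\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $S(0)=S_P(0)=0$, the quotient $Q(k):=S(k)/k$ is a polynomial, and $\Bc_k(P)=Q(k)/E(k)$. By Proposition \ref{poly}, the polynomial $G:=(E,Q)$ satisfies, for $k\in\NN$,
$$
G(k)=\sum_{u\in P\cap k^{-1}M}(1,u),\qquad G(k)-(-1)^nG(-k)=\sum_{u\in\partial P\cap k^{-1}M}(1,u).
$$
Both are Riemann sums. The first, divided by $k^n$, tends to $\int_P(1,u)\,du$. The second, divided by $k^{n-1}$, tends to $\int_{\partial P}(1,u)\,d\wvol$. Indeed, $k^{-1}M$ meets the hyperplane of each facet in a grid with cells of normalized measure $k^{1-n}$, and only $O(k^{n-2})$ of the points lie on two facets. Therefore $G$ has degree $n$, and
\begin{equation}\label{two}
\big(E(k),Q(k)\big)=\Vol(P)\big(1,\Bc(P)\big)k^n+\tfrac12\wvol(\partial P)\big(1,\wBc(\partial P)\big)k^{n-1}+O(k^{n-2}).
\end{equation}
As $\Vol(P)>0$, the ratio $Q/E$ is analytic in $1/k$ near $0$. This proves (i), and dividing the components of \eqref{two} gives (ii).

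If $\Bc_k(P)=a$ for $n+1$ values of $k$, then $Q-aE$ has degree at most $n$ and $n+1$ zeros. So $\Bc_k(P)=a=a_0(P)$ for all $k$, which is (iii). For (iv), let $u\in kP\cap M$. The polytope $kP(c;i)$ has $u_i+kc_i+1$ lattice points above $u+kc$. Summing over $u$ gives $E_{P(c;i)}(k)=kE_P(k)\Bc_{k,i}(P)+(kc_i+1)E_P(k)$.
\end{proof}

\section{All coefficients for Delzant lattice polytopes}\label{sec:delzant}

Keep the notation of \S\ref{sub:delzant}. For $p\in\Ver P$ let $I_p$ index the facets through $p$, and let $\{u_{p,i}\}_{i\in I_p}$ be the basis of $M$ dual to $\{v_i\}_{i\in I_p}$. For $\beta\in A$, the corresponding vertex of $P_\beta$ is $-\sum_{i\in I_p}\beta_iu_{p,i}$. Given $\xi\in N\otimes\RR$, put $x_{p,i}:=-\langle u_{p,i},\xi\rangle$, and call $\xi$ {\it generic} if none of these numbers is zero.

\begin{lemma}[Brion]\label{brion}
For $\beta\in A\cap\ZZ^d$ and generic $\xi$,
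\begin{equation}\label{vertex}
\sum_{u\in P_\beta\cap M}e^{\langle u,\xi\rangle}=\sum_p\prod_{i\in I_p}\frac{e^{\beta_ix_{p,i}}}{1-e^{-x_{p,i}}},\qquad
\int_{P_\beta}e^{\langle u,\xi\rangle}du=\sum_p\prod_{i\in I_p}\frac{e^{\beta_ix_{p,i}}}{x_{p,i}}.
\end{equation}
\end{lemma}

\begin{proof}
As $P_\beta$ is again a Delzant lattice polytope, we may take $P_\beta=P$. Write $z^u=e^{\langle u,\xi\rangle}$ and $Z_k:=\sum_{u\in kP\cap M}z^u$. Summing against $z^u$ at each height turns $\Delta_{(p,1)}$ into the operation $Z_k\mapsto Z_k-z^pZ_{k-1}$. By Lemma \ref{cone}, the sequence $(Z_k)_{k\ge0}$ therefore satisfies a linear recursion whose characteristic roots are the distinct monomials $z^p$. Hence
$$
Z_k=\sum_pC_p(z)\,z^{kp}\qquad(k\ge0)
$$
for some rational functions $C_p$.

Fix $p$. Take $\xi$ away from the poles of these functions, with $x_{p,i}>0$ for all $i\in I_p$. Then $p$ is the unique maximum point of $\xi$ on $P$. The sets $k(P-p)\cap M$ increase to $\sum_i\ZZ_{\ge0}u_{p,i}$, so
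$$
C_p=\lim_{k\to\infty}z^{-kp}Z_k=\prod_{i\in I_p}(1-z^{u_{p,i}})^{-1}.
$$
This holds on an open set, hence as an identity of rational functions. The case $k=1$ is the first formula. For the second, apply the first to $(k\beta,\xi/k)$, divide by $k^n$, and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delzant}]
Replace $\xi$ by $t\xi$ in \eqref{vertex}, and expand the right-hand sides as Laurent series in $t$. Their coefficients are polynomials in $\beta$. Acting on each coefficient, $\Td(\partial/\partial\beta_i)$ multiplies $e^{t\beta_ix}$ by $\Td(tx)$. So $T:=\prod_{i=1}^d\Td(\partial/\partial\beta_i)$ carries the second series to the first.

Now compare the coefficients of $t^0$ and $t^1$. For $f=1$ and for $f=\langle\cdot,\xi\rangle$ we obtain a polynomial $J_f$ such that
\begin{equation}\label{todd}
\int_{P_\beta}f\,du=J_f(\beta),\qquad\sum_{u\in P_\beta\cap M}f(u)=(TJ_f)(\beta)\qquad(\beta\in A\cap\ZZ^d).
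\end{equation}
Generic vectors span $N\otimes\RR$, so by linearity this also holds for $f=\langle\cdot,v\rangle$. Call the resulting polynomial $J_v$.

Computing the volumes of $P_\beta$ and $R_{\beta,q}$ gives
$$
J_1(\beta)=\Vol\Big(\sum\beta_iP_i\Big),\qquad J_v(\beta)+qJ_1(\beta)=\Vol\Big(qR_0+\sum\beta_iR_i\Big).
$$
These polynomial identities hold at the lattice points of an open cone, hence everywhere. In particular we may put $q=0$. Then \eqref{todd} at $\beta=kb$ reads
$$
E(k)=T\,\Vol\Big(kP+\sum\beta_iP_i\Big)\Big|_{\beta=0},\qquad
\langle S(k),v\rangle=T\,\Vol\Big(kR+\sum\beta_iR_i\Big)\Big|_{\beta=0}.
$$
Expand multilinearly and use $T\beta^\ell|_{\beta=0}=B_\ell$. The result is $E(k)=\sum\alpha_jk^j$ and $\langle S(k),v\rangle=\sum\gamma_jk^j$, where $\gamma_0=0$ because $S(0)=0$. This proves the formula for $\langle\Bc_k(P),v\rangle$. The formula for $a_j(P)$ follows by expanding $\big(\alpha_n+\sum_{j\ge1}\alpha_{n-j}k^{-j}\big)^{-1}$ as a geometric series.
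\end{proof}

\section{Quantized barycenters of reflexive polytopes and polygons}\label{sec:reflexive}

\begin{proof}[Proof of Theorem \ref{reflexive}]
An integer $\langle u,v_i\rangle$ exceeds $-k-1$ exactly when it is at least $-k$. Thus $(k+1)P^\circ\cap M=kP\cap M$ for $k\ge0$, and Proposition \ref{poly} gives
$$
E(-k-1)=(-1)^nE(k),\qquad S(-k-1)=(-1)^{n+1}S(k).
$$
So, as polynomials in $s:=k+\frac12$, $E$ has the parity of $n$ and $S$ has the parity of $n+1$. By \eqref{two},
$$
E=\Vol(P)s^n+O(s^{n-2}),\qquad S=\Vol(P)\Bc(P)s^{n+1}+O(s^{n-1}).
$$
Hence $\Bc_k(P)=\frac sk\Bc(P)+O(k^{-2})$. Comparing the coefficient of $k^{n-1}$ in $E$ with \eqref{two} also shows $\wvol(\partial P)=n\Vol(P)$.

When $n=2$, each of $E$ and $S$ has just one further coefficient, determined by $E(0)=1$ and $S(0)=0$:
\begin{equation}\label{polygon}
E(k)=\Vol(P)\,k(k+1)+1,\qquad S(k)=\Vol(P)\,k(k+\tfrac12)(k+1)\,\Bc(P).
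\end{equation}
It remains to form $S(k)/(kE(k))$ and substitute $\Vol(P)=\frac12\wvol(\partial P)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
If $K$ is a half-line, then $\chi_K\equiv1$. If $K$ is the positive quadrant, then
$$
\chi_K(x_1,x_2)=1_{[0,\infty)}(x_1)+1_{[0,\infty)}(x_2)-1,
$$
and each summand is killed by one of the two coordinate differences. By contrast, the product of these differences takes $1_K$ alone to $1_{[0,1)^2}$. This square is the fundamental parallelepiped of the classical proofs, and the opposite cone cancels it.
\end{example}

\begin{example}
The reflexive polygon with vertices $(2,-1)$, $(0,-1)$, $(-1,0)$, $(-1,2)$ has nine lattice points, with sum $(1,1)$. By \eqref{polygon}, $E(k)=(2k+1)^2$ and $S(k)=\frac16k(k+1)(2k+1)\,(1,1)$. Therefore
$$
\Bc_k(P)=\frac{k+1}{6(2k+1)}\,(1,1).
$$
The coordinates $\frac19,\frac1{10},\frac2{21}$ for $k=1,2,3$, and the limit $\frac1{12}$, match those recorded in \cite[\S6]{JR}.
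\end{example}

\end{document}
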